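# Short proofs for copyless cost register automata: pumping, incomparability and PSPACE-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazowiecki, Puch and Smertnig proved pumping theorems for copyless cost register automata (CCRA) and for polynomially ambiguous weighted automata. They deduced that the two classes are incomparable over ℚ, and showed that zeroness and equivalence of CCRA are PSPACE-complete. We give shorter proofs of all four theorems at full strength. The hard half of the incomparability reduces to the fact that translations modulo a prime commute. PSPACE-hardness needs only a one-state automaton with additive updates. The method also settles their two conjectures on CCRA, including non-closure under reversal.

## 1. Definitions and results

Let $K$ be a field. A *CCRA* [1] is a deterministic finite automaton with a set $Q$ of $s$ states and a set $X$ of $r\ge1$ registers, which have initial values in $K$. Each transition updates all registers simultaneously, by expressions built from registers, constants, $+$ and $\times$. Each register occurs at most once in all the expressions of a transition taken together. Each state has an output expression, in which each register again occurs at most once. For a subsemiring $R\subseteq K$, an *$R$-CCRA* has all its initial values and coefficients in $R$.

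A *weighted automaton* computes $w\mapsto I^{\mathsf T}M(w)F$, where $M:\Sigma^*\to K^{d\times d}$ is a monoid morphism. Its transitions, initial states and final states are given by the nonzero entries of the matrices $M(a)$ for letters $a$, of $I$ and of $F$. It is *polynomially ambiguous* if the number of accepting runs on $w$ is bounded by a polynomial in $|w|$.

A sequence indexed by $n\ge0$ is *$R$-generable* if it is built by sums and products from the sequences
$$\alpha,\qquad n,\qquad \alpha^n,\qquad \frac{\alpha^n-1}{\alpha-1}\ \ (\alpha\neq1),\qquad\text{where }\alpha\in R .$$

An *exponential polynomial* is a finite formal sum $\sum_{\lambda\ne0}E_\lambda(T)\lambda^T$ with polynomials $E_\lambda$. It represents the sequence $h(n)=\sum_\lambda E_\lambda(n)\lambda^n$. Such a representation is unique, provided that in characteristic $p$ we require $\deg E_\lambda<p$. Indeed, the summands lie in different generalised eigenspaces of the shift, and each $E_\lambda$ is determined by its values. Let $S_k(h)$ be the coefficient of $T^k$ in $\sum_\lambda E_\lambda(T)$.

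The *characteristic roots* of a linear recurrence sequence are the roots of the polynomial of its minimal recurrence.

### Known results

The following four theorems are due to Mazowiecki, Puch and Smertnig [5]. I know of no proofs other than theirs.

**Theorem A (pumping for CCRA).** *Let $f$ be computed by an $R$-CCRA. There is $\ell\geq 1$ such that, for all words $u,w,v$, the sequence $h(n)=f(uw^{\ell(n+1)}v)$ is $R$-generable and $S_k(h)\in R$ for all $k$.*

We show that $\ell=c\cdot s!\,(r+1)!$ works for every integer $c\ge3$. This includes the value $(4r+2)!\,s!$ specified in the positive-characteristic version in [5].

**Theorem B (pumping for polynomial ambiguity).** *Let $f$ be computed by a polynomially ambiguous weighted automaton over $K$. There are $N\ge1$ and a finitely generated multiplicative semigroup $G\subseteq\overline K$ such that $G$ contains the characteristic roots of all sequences $(f(uw^nv))_n$, and $\alpha^N\in K$ for all $\alpha\in G$.*

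**Theorem C (incomparability).** *Over ℚ, and over any alphabet with at least two letters, CCRA and polynomially ambiguous weighted automata compute incomparable classes of functions.*

**Theorem D (complexity).** *Zeroness and equivalence of CCRA over ℚ are PSPACE-complete.*

### What is new

- **Theorem A.** The proof in [5] passes through five lemmas on increasingly general automata, including a state-elimination construction with $4r+2$ registers. We apply one lemma directly to the given automaton.
- **Theorem B.** The gain here is modest. The combinatorial idea is unchanged, but one determinant expansion replaces the triangularisation of a matrix power.
- **Theorem C.** In [5], the function with no CCRA is obtained from Theorem A, a closed form for $\sum_j jk2^{jk}$, and the denominators of its coefficient sums. Our argument uses neither Theorem A nor exponential polynomials. It compares the values of just two words modulo a prime.
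- **Theorem D.** The lower bound in [5] encodes quantified Boolean formulas using a binary counter, arithmetised formulas and many copies of each variable. Ours runs several DFAs side by side. Our upper bound avoids the NC² algorithm for weighted automata and its simulation on an implicitly given input of exponential size.

We also prove two statements conjectured in [5]. The analogue of the second over the max-plus semiring is proved in [7].

**Theorem E.** *Over ℚ and a two-letter alphabet:*

1. *The conclusion of Theorem A, with $R$ finitely generated, does not characterise CCRA among weighted automata.*
2. *The class of functions computed by CCRA is not closed under reversal.*

No lemma of [5] is assumed. Beyond elementary algebra, we use only Savitch's theorem and Chebyshev's bound on primes, both for the upper bound in Theorem D.

## 2. Idempotent words act by affine maps

The flow of register contents is also the starting point of [5, 7]. We record it together with the state in one finite monoid, as is done for streaming string transducers [2]. This removes the need for normal forms, and it lets us treat several different loops at once.

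Fix an $R$-CCRA. Reading a word $w$ from a state $q$ leads to a state $q\cdot w$. The resulting update is obtained by substituting expressions into one another, without simplifying, and it is again copyless. So each register $x$ either occurs in the expression of exactly one register $x'$, or does not occur. In the latter case, and for a dummy symbol $x=\bot$, put $x'=\bot$. The *shape* of $w$ is the map
$$(q,x)\mapsto(q\cdot w,\;x')\qquad\text{on the finite set }Q\times(X\cup\{\bot\}).$$
Write $w\sim w'$ if $w$ and $w'$ have the same shape. Shapes compose, so $\sim$ is compatible with concatenation.

Put $m=s!\,(r+1)!$. Under iteration of a shape, every point enters a cycle within $m$ steps. The cycle has length $ij$, where $i\le s$ is the period of the state and $j\le r+1$ is the number of visits to each of these states. This length divides $m$. Hence
$$w^{km}\sim w^m\qquad\text{for all words $w$ and all }k\ge1. \tag{1}$$

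Let $e$ be a word with $ee\sim e$. An *$e$-block* is either $e$ itself or a word $we$ with $w\sim e$. Every $e$-block has the same shape as $e$.

**Lemma 1.** *Fix a word $u$, and consider inputs consisting of $uee$ followed by $e$-blocks. Each of these blocks starts and ends in the same state. A block $z$ acts on each register $x$ by*
$$x:=\alpha x+\beta,$$
*where $\alpha,\beta\in R$ depend on $z$ and $x$, but not on the other blocks read.*

*Proof.* Let $q$ be the state reached after $ue$. Since $ee\sim e$, every word with the shape of $e$ leads from $q$ to $q$. Its shape sends $(q,x)$ to $(q,\varphi(x))$, for one fixed map $\varphi$ with $\varphi\circ\varphi=\varphi$. Call a register $x$ *persistent* if $\varphi(x)=x$.

A non-persistent register is not in the image of the idempotent map $\varphi$, so reading $e$ from $q$ sets it to a constant in $R$. The word $uee$ and every subsequent block end with a copy of $e$ read from $q$. The register therefore holds this same constant before and after every block, and we take $\alpha=0$.

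The expression that a block assigns to a persistent register $x$ contains $x$ once. It contains no other persistent register, since each of those occurs in its own expression. Substituting the constant values of the non-persistent registers leaves $\alpha x+\beta$. ∎

## 3. The pumping theorems

**Proof of Theorem A.** Let $\ell=cm$ with $c\ge3$, and apply Lemma 1 to $e=w^m$. After $uee$, each further $e$ preserves the state and acts on a given register $x$ by a fixed affine map $A$. Write $A^c(t)=\alpha t+\beta$, with $\alpha,\beta\in R$. The value of $x$ after $uw^{\ell(n+1)}$ is
$$x_n=\alpha^nx_0+\beta\,(1+\alpha+\dots+\alpha^{n-1}),\qquad x_0\in R .$$
If $\alpha=0$, then $A$ is a constant map. It has already been applied when $n=0$, because $c\geq3$, so $(x_n)$ is constant. In every case, $(x_n)$ is $R$-generable using only nonzero bases. Reading $v$ and producing the output applies a fixed polynomial over $R$ to the registers. Hence the same holds for $h$.

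The substitution $\lambda^T\mapsto1$ is a ring homomorphism from exponential polynomials over $K$ to $K[T]$. It sends the four kinds of generators to $\alpha$, $T$, $1$ and $0$, respectively. So $h$ has a representation with $\sum_\lambda E_\lambda\in R[T]$. In characteristic $p$, we bring the degrees below $p$ by repeatedly replacing $T^p$ with $T$. This preserves both the sequence and membership in $R[T]$. Thus $S_k(h)\in R$. ∎

The next proof uses the classical obstruction to polynomial ambiguity [11], as do [4, 5, 8].

**Proof of Theorem B.** Delete the states that lie on no accepting run, leaving $d$ states. There cannot be two different paths from a state to itself with the same label $z$. Otherwise, for some words $u',v'$, there would be at least $2^n$ accepting runs on $u'z^nv'$ for every $n$.

Fix $w$. Form the multigraph with one edge $i\to j$ for each path from $i$ to $j$ labelled $w$, weighted by the product of its transition weights. Its weighted adjacency matrix is $M(w)$. Suppose two different simple cycles $C,C'$ shared a vertex. Starting there, $CC'$ and $C'C$ would be different closed paths with the same label. So the simple cycles are pairwise disjoint.

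The Leibniz expansion of the characteristic polynomial is a sum over sets of disjoint simple cycles. Here every set of simple cycles is allowed, so the sum factors:
$$\det\bigl(T\cdot\mathrm{Id}-M(w)\bigr)=T^{\,d-\sum_C|C|}\prod_C\bigl(T^{|C|}-\operatorname{weight}(C)\bigr).$$
By Cayley–Hamilton, every characteristic root $\lambda$ of $(f(uw^nv))_n$ is a root of this polynomial. Put $N=d!$. Then either $\lambda=0$, or $\lambda^N$ is a product of transition weights. In the second case, $\lambda$ is an $N$-th root of unity times a product of $N$-th roots of transition weights. So we take $G$ to be generated by $0$ and the finitely many $N$-th roots of $1$ and of the transition weights. ∎

## 4. Incomparability

Every CCRA over ℚ satisfies a commutation law modulo almost all primes.

**Lemma 2.** *Let $f$ be computed by a CCRA over ℚ, and let $p$ be a prime dividing no denominator of its constants or initial values. Let $ee\sim e$, let $y,z$ be $e$-blocks, and put $Y=y^{p-1}$ and $Z=z^{p-1}$. Then*
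$$f(ee\,YZ\,YZ)\equiv f(ee\,ZY\,YZ)\pmod p .$$

*Proof.* Apply Lemma 1, with $u$ empty and $R$ the ring of rationals whose denominators are prime to $p$. Both words lead to the same state, so it suffices to compare each register modulo $p$.

On a given register, $Y$ and $Z$ act by affine maps whose slopes are $(p-1)$-th powers, hence $0$ or $1$ modulo $p$. If both slopes are $1$, the maps are translations and commute. Otherwise the common suffix $YZ$ acts as a constant map. ∎

**Proof of Theorem C.** It suffices to use the alphabet $\{a,b\}$, since further letters can be made to act trivially. Write $|w|_b$ for the number of letters $b$ in $w$.

*A polynomially ambiguous function with no CCRA.* Let
$$\operatorname{pos}(w)=\sum_{i\,:\,w_i=b} i$$
be the sum of the positions of the letter $b$. Take states $1,2,3$, with $1$ initial and $3$ final. On both letters, put a loop at every state and a transition $1\to2$. On $b$, add transitions $1\to3$ and $2\to3$. If $w_i=b$, exactly $i$ accepting runs enter state $3$ at position $i$. So there are $\operatorname{pos}(w)\le|w|^2$ accepting runs, and with all weights equal to $1$ the automaton computes $\operatorname{pos}$.

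Suppose that a CCRA computes $\operatorname{pos}$. With $m$ as in (1), put
$$e_k=(ba^{km})^m,\qquad e=e_1. \tag{2}$$
By (1), $ee\sim e$ and $e_k\sim e$ for all $k\geq1$. Apply Lemma 2 to the blocks $y=e$ and $z=e_2e$, for which
$$|y|=m(m+1),\qquad |y|_b=m,\qquad |z|=m(3m+2),\qquad |z|_b=2m .$$
Replacing a factor $ZY$ by $YZ$ moves each $b$ of $Z$ right by $|Y|$, and each $b$ of $Y$ left by $|Z|$. The two values in Lemma 2 therefore differ by
$$|Y|\,|Z|_b-|Z|\,|Y|_b=(p-1)^2\bigl(2m^2(m+1)-m^2(3m+2)\bigr)=-(p-1)^2m^3 .$$
For large $p$ this is not divisible by $p$, a contradiction.

*A CCRA function with no polynomially ambiguous automaton.* This direction follows [5], with a slightly different example that we reuse below. Take one state, registers $x,x'$ with initial values $1,0$, and output $x$. The updates are
$$a:\ (x,x'):=(x,\;x'+1),\qquad\qquad b:\ (x,x'):=(xx'+1,\;0).$$
This CCRA computes a function $g$ with
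$$g(a^{k_t}b\cdots a^{k_2}b\,a^{k_1}b)=1+k_1+k_1k_2+\dots+k_1k_2\cdots k_t. \tag{3}$$
For each prime $p$, the sequence $g((a^pb)^n)=(p^{n+1}-1)/(p-1)$ has characteristic root $p$. If Theorem B applied to $g$, then $\{\alpha^N:\alpha\in G\}$ would be a finitely generated multiplicative semigroup of rationals containing $p^N$ for every prime $p$. But the nonzero elements of such a semigroup involve only finitely many primes. ∎

**Proof of Theorem E.** *Part 1.* The function $\operatorname{pos}$ is the candidate proposed in [5, Section 3.2]. As observed there, summing an arithmetic progression shows that $\operatorname{pos}(uw^nv)$ is a polynomial in $n$ with coefficients in $\mathbb Z[1/2]$. So $\operatorname{pos}$ satisfies the conclusion of Theorem A with $R=\mathbb Z[1/2]$. We have just shown that it has a weighted automaton but no CCRA.

*Part 2.* Suppose that a CCRA computes the reversal of $g$. Its value on $ba^{k_1}\cdots ba^{k_t}$ is the right-hand side of (3). Take the words (2) for this CCRA, and apply Lemma 2 to the blocks $y=e_pe$ and $z=ee_pe$.

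The two words in that lemma begin with $(ba^m)^{2m}ba^{pm}$ and $(ba^m)^{3m}ba^{pm}$, respectively. Modulo $p$, every term of (3) containing the factor $pm$ vanishes. Hence
$$1+m+\dots+m^{2m}\equiv1+m+\dots+m^{3m}\pmod p,$$
which is false for large $p$. ∎

## 5. PSPACE-completeness

We now prove Theorem D. Expressions are given as trees, as in [5], and constants as fractions in binary.

Zeroness is a special case of equivalence. Conversely, the difference of two CCRA is computed by their product automaton, with disjoint sets of registers. So it suffices to treat zeroness.

### Lower bound

Kozen [3] showed that it is PSPACE-hard to decide whether given DFAs $\mathcal A_1,\dots,\mathcal A_k$ accept a common word. Assume that their state sets are disjoint, and let $F_i$ be the set of final states of $\mathcal A_i$.

Build a one-state CCRA with a register $x_q$ for each DFA state $q$. Initially $x_q=1$ if $q$ is an initial state, and $x_q=0$ otherwise. The update on a letter $a$ and the output are
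$$x_q:=\sum_{q'\,:\,q'\cdot a=q}x_{q'},\qquad\qquad \text{output}=\prod_{i=1}^k\ \sum_{q\in F_i}x_q .$$
The update is copyless because the DFAs are deterministic, and the output is copyless because the sets $F_i$ are disjoint. After reading $w$, the register $x_q$ holds $1$ if $q$ is the current state of its DFA, and $0$ otherwise. So the output is nonzero exactly when all the DFAs accept $w$. Since PSPACE is closed under complement, zeroness is PSPACE-hard.

For completeness, here is a proof of Kozen's bound. Take a deterministic polynomial-space Turing machine and an input. Use letters $(i,q,c)$, meaning "the head is on cell $i$, in state $q$, and reads $c$". For each cell, one DFA stores its content, and checks and rewrites it on the letters naming that cell. One more DFA stores, checks and updates $(i,q)$, and requires the last state to be accepting. A failed check leads to a rejecting sink. The words accepted by all these DFAs are exactly the accepting computations. Coding letters by binary words of a fixed length increases the size only polynomially.

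Thus hardness holds over every field, already with one state, two letters, and updates that use only addition.

### Upper bound

Let a CCRA of size $n$ compute $f$. Let $D$ be the product of the denominators of all occurrences of constants, including the initial values. Consider the following nondeterministic algorithm.

> Guess a prime $p\nmid D$ with $O(n)$ bits, checking primality by trial division. Guess a word letter by letter, storing only the current state and the registers modulo $p$. Accept if the output is nonzero modulo $p$.

It uses polynomial space, and accepts only if $f\neq0$. Since NPSPACE = PSPACE [9], it remains to show that it accepts whenever $f\ne0$.

We use the standard linearisation [5, 6]. Let $\gamma(w)$ be the row vector of dimension $L=s2^r$ indexed by pairs $(q,S)$ with $q\in Q$ and $S\subseteq X$. If $w$ leads to $q$, its $(q,S)$-entry is the product of the values after $w$ of the registers in $S$. Otherwise the entry is $0$. By copylessness, a product of the update expressions of distinct registers is a linear combination of square-free monomials, and so is each output expression. Hence
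$$\gamma(wa)=\gamma(w)M_a,\qquad f(w)=\gamma(w)F$$
for fixed matrices $M_a$ and a fixed vector $F$.

The spaces $\operatorname{span}\{\gamma(w):|w|\le j\}$ grow strictly with $j$ until they stabilise, as in [10]. So if $f\neq0$, then $f(w)\ne0$ for some $w$ with $|w|<L=2^{O(n)}$.

Each nonzero entry of $\gamma(\varepsilon)$, $M_a$ or $F$ is a coefficient of a product of distinct expressions of the input. It is therefore a sum of $2^{O(n)}$ terms, each a product of distinct occurrences of constants. After multiplication by $D$, it is an integer with $O(n)$ bits.

It follows that $D^{|w|+3}f(w)$ is a nonzero integer multiple of $D$ with $O(nL)=2^{O(n)}$ bits. It thus has at most $2^{O(n)}$ prime factors. By Chebyshev's bound $\pi(t)=\Omega(t/\log t)$, some prime $p$ with $O(n)$ bits does not divide it. The algorithm accepts with this $p$ and this $w$. ∎
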